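# The dimension of $X(\mu,b)_K$ for arbitrary reductive groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sadhukhan computed the dimension of the union $X(\mu,b)$ of affine Deligne–Lusztig varieties at Iwahori level, when $b$ is the maximal element of $B(G,\mu)$ and $\mu$ has depth at least 2. For every connected reductive group and every parahoric level, we compute the dimension for the maximal $b$ and all $\mu$, and for all $b$ and all regular $\mu$. For regular $\mu$ the answer has a closed form whenever $\mu^\diamond-\nu_b\ge\rho^\vee$, in particular for basic $b$.

## 1. Introduction

### Notation

Let $G$ be a connected reductive group over a non-archimedean local field $F$, with quasi-split inner form $G^*$. Let $\sigma$ be the Frobenius of $G(\breve F)$ and $I$ a $\sigma$-stable Iwahori subgroup. Let $K$ be a $\sigma$-stable set of simple affine reflections generating a finite group $W_K$, with longest element $w_K$. Put $\mathcal K=IW_KI$ and
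$$X(\mu,b)_K=\{g\mathcal K:\ g^{-1}b\sigma(g)\in \mathcal K\,\mathrm{Adm}(\mu)\,\mathcal K\}.$$
This is nonempty exactly when $b\in B(G,\mu)$ [He2, Theorem A]. The set $B(G,\mu)$ has a unique maximal element $b_{\max}$ [HN].

Let $\Phi$ be the reduced root system whose affine Weyl group $W_a$ is that of $G_{\breve F}$. Let $W$ be its Weyl group, $w_0$ the longest element, and $N=\ell(w_0)$. Let $V$ be the real span of the coroots, with the dominance order $\le$. We project the dominant coweight $\mu$ and the Newton points $\nu_b$ to $V$. The *depth* of $\mu$ is the minimum of $\langle\alpha,\mu\rangle$ over simple roots $\alpha$. We call $\mu$ *regular* if its depth is at least 1.

The Frobenius acts on $V$ by an affine map preserving the base alcove $\mathfrak a=\{0<\alpha<1\text{ for all }\alpha>0\}$. A bar denotes the linear part of an affine map. Then $\bar\sigma\in W\sigma_0$ for a unique $\sigma_0$ permuting the simple roots, and $\lambda^\diamond$ denotes the $\sigma_0$-average of $\lambda$. With $J_b$ the $\sigma$-centralizer of $b$, we normalize the defect by
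$$\operatorname{def}(b)=\operatorname{rk}_FG^*-\operatorname{rk}_FJ_b .$$

### Previous results

At hyperspecial level the dimension is given by Rapoport's formula, proved by Görtz–Haines–Kottwitz–Reuman, Viehmann, Hamacher and Zhu (see [He3, Theorem 2.29]). At other levels, the best results I know are these.

* For any $G$, $K=\emptyset$ and depth $\ge2$, Sadhukhan [Sa1] proved $\dim X(\mu,b_{\max})=\operatorname{rk}_FG^*-\operatorname{rk}_FG$.
* For quasi-split $G$, $K=\emptyset$ and $\mu^\diamond-\nu_b\ge2\rho^\vee$, He–Yu [HY] found a closed formula for superregular $\mu$. It was extended to regular $\mu$ in [Sa2].
* For split $G$ and any $K$, [Sa3] gives a closed formula if $\mu-\nu_b\ge2\rho^\vee+\mathrm{wt}(w_0,1)$ and the depth is at least $2N+2$. Depth 4 suffices if $K$ omits a special vertex. For $K=\emptyset$, depth 2 and $\mu-\nu_b\ge \mathrm{wt}(w_0,1)$ suffice.
* Schremmer [Sc3] computed $\dim X_w(b)$ for all $b$ from paths in the double Bruhat graph, provided $w$ has depth at least $2\operatorname{rk}G+14$. This reaches the maximal elements of $\mathrm{Adm}(\mu)$ only when the depth of $\mu$ grows with the rank.
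* The extremal cases of dimension $0$ and $\langle2\rho,\mu\rangle$ are studied in [GHR] and [HNY].

### New results

For a $\sigma_0$-orbit $\mathcal O$ of simple roots, let $\varpi_{\mathcal O}$ be the sum of the corresponding fundamental weights. Define $\Xi\in V^{\sigma_0}$ by
$$\langle\varpi_{\mathcal O},\Xi\rangle=\{-\langle\varpi_{\mathcal O},\sigma(0)\rangle\},$$
where braces denote the fractional part.

**Theorem 1.** *For all $G$, $\mu$ and $K$,*
$$\dim X(\mu,b_{\max})_K=\operatorname{rk}_FJ_{b_{\max}}-\operatorname{rk}_FG .$$
*This equals $\operatorname{rk}_FG^*-\operatorname{rk}_FG$ if and only if $\mu^\diamond-\Xi$ is dominant, which holds for every regular $\mu$.*

This includes the minuscule $\mu$ arising from Shimura varieties, which [Sa1] excludes.

To treat all $b$, recall the quantum Bruhat graph on $W$. For $\alpha>0$ it has an edge $x\to xs_\alpha$ if $\ell(xs_\alpha)-\ell(x)$ equals $1$ (weight $0$) or $1-\langle2\rho,\alpha^\vee\rangle$ (weight $\alpha^\vee$). Let $d(x,y)$ and $\mathrm{wt}(x,y)$ be the length and weight of a shortest path from $x$ to $y$.

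Fix a reduced word $w_0=s_1\cdots s_N$. Let $\beta_i$ be the positive root of the reflection $s_1\cdots s_i\cdots s_1$. For $P=\{i_1<\dots<i_k\}\subset\{1,\dots,N\}$ put $\eta_P=s_{\beta_{i_1}}\cdots s_{\beta_{i_k}}$. Let $\alpha_s$ be the gradient of the simple affine root of $s$. Set
$${}^KW=\{x\in W: x^{-1}\alpha_s>0\text{ for all }s\in K\},\qquad x'=\bar\sigma x\sigma_0^{-1}\in W.$$

A *circuit* is a triple $(x,y,P)$ with $x\in{}^KW$, $y\in W$ and $y\eta_P=x'$. Let $P^-\subset P$ index the steps of the walk $y,\ ys_{\beta_{i_1}},\dots,\ y\eta_P$ at which the length decreases. The *score* of the circuit is $|P|-d(x,y)$, and its *weight* is
$$\delta=\mathrm{wt}(x,y)+\sum_{i\in P^-}\beta_i^\vee-x'^{-1}\sigma(0).$$
Let $E_K(\gamma)$ be the largest score of a circuit with $\delta^\diamond\le\gamma$. The set of circuits is finite and depends only on $(\Phi,\sigma,K)$ and the chosen word.

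**Theorem 2.** *For all $G$ and $K$, all regular $\mu$ and all $b\in B(G,\mu)$,*
$$\dim X(\mu,b)_K=\langle\rho,\mu-\nu_b\rangle-\tfrac12\operatorname{def}(b)+\tfrac12E_K(\mu^\diamond-\nu_b).$$

Let $m(g)$ be the multiplicity of $-1$ as an eigenvalue of the linear part of $g$.

**Theorem 3.** *If $\mu$ is regular and $b\in B(G,\mu)$ satisfies $\mu^\diamond-\nu_b\ge\rho^\vee$, then*
$$\dim X(\mu,b)_K=\langle\rho,\mu-\nu_b\rangle-\tfrac12\operatorname{def}(b)+\tfrac12\big(\ell(w_0)-m(w_0\sigma_0)\big)-\tfrac12\big(\ell(w_K)-m(w_K\sigma)\big).$$
*In particular this holds for every regular $\mu$ when $b$ is basic.*

Theorem 3 extends the closed formulas of [HY, Sa2, Sa3] to all groups and levels. For split $G$ and $K=\emptyset$, the circuit $(w_0,1,\{1,\dots,N\})$ has maximal score and weight $\mathrm{wt}(w_0,1)$. So Theorem 2 also gives the range $\mu-\nu_b\ge\mathrm{wt}(w_0,1)$ of [Sa3], now for all regular $\mu$.

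As an example, let $G$ be the unit group of the quaternion division algebra. There are four circuits, all of weight $\alpha^\vee/2$, with scores $\pm1$. For $\mu=(1,0)$ we get dimension 1, as for the Drinfeld curve. The case $\mu=0$ shows that regularity cannot be dropped from Theorem 2. I do not determine the dimension for singular $\mu$ and $b\ne b_{\max}$.

**Sources of the methods.** Lemma 4.1 is a Hecke algebra form of the dimension formulas in [GHKR1, GHKR2]. The polynomials of §5 are a normalization of Lusztig's periodic $R$-polynomials [Lu]. Their path expansion is due to Naito–Watanabe [NW] and was applied to affine Deligne–Lusztig varieties in [Sc3]. The use of purity follows [MV, HNY], and the opening reductions of §7 follow [HY, Sa3]. The main new steps are Propositions 6.2 and 6.3 and the Levi reduction in §7.

## 2. Results used

Let $\widetilde W$ be the Iwahori–Weyl group. For $\theta\in\widetilde W\sigma$ define $\nu_\theta$ by $\theta^n=t^{n\nu_\theta}$, with $n$ sufficiently divisible. The Newton point of the class $[w]$ is the dominant conjugate of $\nu_{w\sigma}$. We have $\ell(w)\ge\langle2\rho,\nu_{[w]}\rangle$, and $w$ is *straight* if equality holds. With $\dim\emptyset=-\infty$, put
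$$e(w,b)=2\dim X_w(b)-\ell(w)+\langle2\rho,\nu_b\rangle .$$

**(F1) Deligne–Lusztig reduction** [He1, §§2–4]. Let $s$ be a simple affine reflection. If $\ell(sw\sigma(s))=\ell(w)$, then $e(w,b)=e(sw\sigma(s),b)$. If the length drops by 2, then
$$e(w,b)=\max\{e(sw,b)+1,\ e(sw\sigma(s),b)\}.$$
Such steps carry any $w$ to an element $uy$ of the following form. The element $u$ lies in a finite standard parabolic subgroup $W_L$. The element $y$ is straight, is minimal in $W_Ly$, and satisfies $y\sigma(L)y^{-1}=L$. Then $e(uy,b)=\ell(u)$ if $b=[y]$, and $e(uy,b)=-\infty$ otherwise.

Every class $b$ contains a straight element, unique up to $\sigma$-conjugacy in $\widetilde W$.

**(F2) Defect and length** ([Ko2], [Sc1, Proposition 3.9], [Ch], [HNY, §1]). Let $y\in b$ be straight and $\theta=y\sigma\in W_at^\lambda\sigma_0$. Then
$$\operatorname{def}(b)=\dim V^{\sigma_0}-\dim V^{\bar\theta}=2\sum_{\mathcal O}\{\langle\varpi_{\mathcal O},\nu_b-\lambda\rangle\}.$$
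For $b\le b'$, every maximal chain from $b$ to $b'$ has length
$$\operatorname{len}(b,b')=\langle\rho,\nu_{b'}-\nu_b\rangle+\tfrac12(\operatorname{def}b-\operatorname{def}b').$$

**(F3)** [HN, Lemma 2.5]. The Newton points of $B(G,\mu)$ are the dominant $\sigma_0$-invariant $\nu\le\mu^\diamond$ such that $\langle\varpi_{\mathcal O},\mu+\sigma(0)-\nu\rangle\in\mathbb Z$ for each orbit $\mathcal O$ not orthogonal to $\nu$.

Put $\mathcal A=W_K\mathrm{Adm}(\mu)W_K$. The map from Iwahori level to level $K$ has fibres $\mathcal K/I$, so
$$\dim X(\mu,b)_K=\max_{w\in\mathcal A}\dim X_w(b)-\ell(w_K).\tag{1}$$
For $v\in W$, every left or right $W_K$-coset in $W_Kt^{v\mu}W_K$ contains a translation by an element of $W\mu$. One of these translations is minimal in its coset. Hence $\mathcal A=W_K\mathrm{Adm}(\mu)$, this set is Bruhat-closed, and all its maximal elements have length $\langle2\rho,\mu\rangle+\ell(w_K)$.

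By (F1)–(F3) and (1), everything in the theorems depends only on $(\Phi,\sigma,K,\mu,\nu_b)$. We therefore assume that $G$ is adjoint over $\mathbb F_q((t))$ and splits over $\breve F$ with root system $\Phi$. Then $\widetilde W=X\rtimes W$, with $X$ the coweight lattice, and $\sigma=\tau\sigma_0$ with $\ell(\tau)=0$.

**(F4) Newton strata.** Let $Z=I\mathcal AI$. Its strata $Z\cap b$ are stable under a congruence subgroup of $I$ [He2, Appendix]. We treat them as varieties, normalizing $\dim I=0$. By [He3, Theorem 2.23] and (1),
$$\dim(Z\cap b)=\dim X(\mu,b)_K+\ell(w_K)+\langle2\rho,\nu_b\rangle .$$
The class can only decrease under specialization. On an irreducible closed subset, the locus where the class is not the generic one is empty or pure of codimension 1 [Vi, Ha].

If $y$ is straight, then $IyI$ is a single orbit under $\sigma$-conjugation by $I$ [He1, §4]. Its closure meets every $b\le[y]$ [He2, Theorem B].

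**Alcoves.** We picture $a\in\widetilde W$ as the alcove $a\mathfrak a$. For $\alpha>0$ let $k_\alpha(a)=\lfloor\alpha\rfloor$ on this alcove. We say $a$ is *above* the hyperplane $\alpha=k$ if $k_\alpha(a)\ge k$. Let $r_{\alpha,k}$ be the reflection in that hyperplane.

The *height* is $h(a)=\sum_{\alpha>0}k_\alpha(a)$, so $h(t^\kappa v)=\langle2\rho,\kappa\rangle-\ell(v)$. A pair $(a,c)$ is *ascending* if $k_\alpha(a)\le k_\alpha(c)$ for all $\alpha>0$. In that case $\ell(a^{-1}c)=h(c)-h(a)$.

The *semi-infinite order* $\preceq$ is generated by $r_{\alpha,k}a\prec a$ for $k\le k_\alpha(a)$. Let $Q^+$ be the monoid generated by the positive coroots.

**(F5)** [Sc2, §§3–4 and Proposition 4.12]. For $x,y\in W$, we have $t^{\kappa'}y^{-1}\preceq t^\kappa x^{-1}$ if and only if $\omega=\kappa-\kappa'-\mathrm{wt}(x,y)\in Q^+$. The heights then differ by $d(x,y)+\langle2\rho,\omega\rangle$.

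If $w\in\mathrm{Adm}(\mu)$, then $aw\preceq t^\mu a$ for all $a$. Conversely, if $aw\preceq t^\mu a$ for some $a$ with $(a,aw)$ ascending, then $w\in\mathrm{Adm}(\mu)$.

**(F6) Convexity.** Let $\nu,\nu'$ be dominant. If $\langle\varpi_i,\nu\rangle\le\langle\varpi_i,\nu'\rangle$ whenever $\langle\alpha_i,\nu\rangle\neq0$, then $\nu\le\nu'$. This follows from the nonnegativity of the inverse Cartan matrix of the simple roots orthogonal to $\nu$.

## 3. Proof of Theorem 1

The set $Z$ is pure of dimension $\langle2\rho,\mu\rangle+\ell(w_K)$, and $Z\cap b_{\max}$ is open and nonempty. So (F4) gives
$$\dim X(\mu,b_{\max})_K=\langle2\rho,\mu-\nu_{b_{\max}}\rangle.$$

We recall how to find $\nu_{b_{\max}}$ (compare [Ch, HN]). In the basis of simple coroots, a coordinatewise infimum of dominant vectors is dominant. Hence there is a least dominant $\nu\ge\mu^\diamond-\Xi$. It is $\sigma_0$-invariant and satisfies $\nu\le\mu^\diamond$.

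If $\langle\alpha_i,\nu\rangle>0$, then the $i$-th coordinates of $\nu$ and $\mu^\diamond-\Xi$ agree, since otherwise that coordinate could be lowered. By (F3), $\nu$ is a Newton point of $B(G,\mu)$.

For any $b\in B(G,\mu)$, (F3) gives $\langle\varpi_{\mathcal O},\mu-\nu_b\rangle\ge\langle\varpi_{\mathcal O},\Xi\rangle$ for each $\mathcal O$ not orthogonal to $\nu_b$. So $\nu_b\le\nu$ by (F6). Thus $\nu=\nu_{b_{\max}}$ and $0\le\mu^\diamond-\nu\le\Xi$.

Apply (F2) to $b=1$ with $\lambda=\sigma(0)$, and to $b_{\max}$ with $\lambda=\mu+\sigma(0)$. By the last inequality,
$$\operatorname{def}(1)=\langle2\rho,\Xi\rangle,\qquad \operatorname{def}(b_{\max})=\langle2\rho,\Xi-(\mu^\diamond-\nu)\rangle .$$
Since $J_1=G$, subtracting gives the dimension formula. Moreover, $\operatorname{def}(b_{\max})=0$ exactly when $\nu=\mu^\diamond-\Xi$, that is, when $\mu^\diamond-\Xi$ is dominant. We show at the end of §6 that this holds for regular $\mu$. ∎

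## 4. Hecke modules and traces

Let $H$ be the Hecke algebra of $\widetilde W$ over $\mathbb Z[\xi]$, with $T_s^2=1+\xi T_s$.

For $c\in\widetilde W$ and $\nu\in V$, the *orientation* $o=o(c,\nu)$ assigns to each root hyperplane a *far side*: the side not containing $c\mathfrak a+k\nu$ for $k\gg0$. Let $M_o$ be the free $\mathbb Z[\xi]$-module on $\widetilde W$. Length-zero elements act by right multiplication, and
$$aT_s=\begin{cases}as+\xi a&\text{if $a$ is on the far side of the wall between $a$ and $as$,}\\ as&\text{otherwise.}\end{cases}$$
For $\nu=0$ this is the regular module, via $a\mapsto T_{c^{-1}a}$. Every orientation agrees with one of this kind on any finite set of hyperplanes. So $M_o$ is always a right $H$-module.

We write $M_+$ when "far" means above, and $M_-$ when "far" means below. Inequalities in these modules are coefficientwise.

Let $[a,T,c]_o$ be the coefficient of $c$ in $aT$. Expanding along a reduced word shows that $[a,T_w,c]_o\in\mathbb N[\xi]$ and
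$$[a,T_w,aw]_o\ge1,\qquad [a,T_w,c]_o=[c,T_{w^{-1}},a]_o,\qquad \deg[a,T_w,c]_o\le\ell(w)-\ell(a^{-1}c).\tag{2}$$
In the same way, left multiplications by $T_w$ and $T_{w^{-1}}$ on $H$ have transposed matrices.

For $\theta\in\widetilde W\sigma$ write $\theta(a)=\theta a\sigma^{-1}\in\widetilde W$. Its alcove is $\theta a\mathfrak a$, and $\theta(aw)=\theta(a)\sigma(w)$.

For $\lambda\in X$ put $\theta_\lambda=t^\lambda\sigma_0$. It preserves "above" and "below". Let $b_\lambda$ be the class of $\theta_\lambda\sigma^{-1}$, and call such classes *toral*. Conjugating $\theta_\lambda$ by $W^{\sigma_0}$ makes $\lambda^\diamond$ dominant. Conjugating further by a translation makes $\lambda$ dominant, because $\sigma_0$ permutes the fundamental coweights. Then $\theta_\lambda\sigma^{-1}$ is straight. Hence $\operatorname{def}(b_\lambda)=0$, and $\nu_{b_\lambda}$ is the dominant conjugate of $\lambda^\diamond$.

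**Lemma 4.1.** *Let $\theta$ be $\widetilde W$-conjugate to $y\sigma$ for a straight $y\in b$, and let $o$ be an orientation preserved by $\theta$. Then*
$$e(w,b)\le\max_a\deg[a,T_w,\theta(a)]_o .$$
*Equality holds if $\theta=\theta_\lambda$ and $o=-$.*

*Proof.* For $T\ge0$ in $H$ put $\operatorname{tr}(T)=\max_a\deg[a,T,\theta(a)]_o$. Since $\theta$ preserves $o$,
$$[a,T,c]\,[c,T',\theta(a)]=[c,T',\theta(a)]\,[\theta(a),\sigma(T),\theta(c)].$$
There is no cancellation, so $\operatorname{tr}(TT')=\operatorname{tr}(T'\sigma(T))$ for $T,T'\ge0$. Hence $\operatorname{tr}(T_w)$ satisfies the recursion of (F1). It therefore suffices to treat $w=uy$ as in (F1).

For the inequality we may assume $b=[y]$. Then $y\sigma=a^{-1}\theta a$ for some $a$, that is, $\theta(a)=ay$. Let $a_1\in aW_L$ lie on the far side of all hyperplanes of the finite reflection group $aW_La^{-1}$. As $\theta$ normalizes this group, $\theta(a_1)$ also lies on the far side of all of them. So does $a_1y$, because $y$ is minimal in $W_Ly$. Both belong to $aW_Ly$, so $\theta(a_1)=a_1y$. Now $a_1T_uT_y\ge\xi^{\ell(u)}a_1y$, which proves the inequality.

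For the equality, suppose $[a,T_w,\theta_\lambda(a)]_-\ne0$. The module $M_-$ describes the retraction of galleries from a $\sigma_0$-stable chamber at infinity. Thus $aIwI$ meets $U(\breve F)\theta_\lambda(a)I$, where $U$ is the unipotent radical of the corresponding Borel subgroup [GHKR1, §6]. Every element of $U(\breve F)\theta_\lambda$ is conjugate to $\theta_\lambda$ [Ko1, §3.6]. So $IwI$ meets $b$, and $b=[y]$. By (2) the degree is at most
$$\ell(w)-\ell(a^{-1}\theta_\lambda(a))\le\ell(w)-\langle2\rho,\nu_b\rangle=\ell(u).\qquad∎$$

## 5. An intertwining operator

Complete the modules by allowing infinite sums in which the heights tend to $-\infty$. Define
$$A_i(a)=a+\xi\sum_{k\le k_{\beta_i}(a)}r_{\beta_i,k}\,a,\qquad R=A_N\circ\cdots\circ A_1,\qquad R(z)=\sum_gR(z,g)\,g.$$
Thus $R(z,g)=\sum\xi^{|P|}$. The sum runs over descending chains of reflections from $z$ to $g$ whose roots are the $\beta_i$, $i\in P$, in increasing order. The $A_i$ commute with left translations.

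The reflections of $t^\kappa v^{-1}$ in the $\alpha$-hyperplanes below it are
$$t^{\kappa-j\alpha^\vee}(vs_\alpha)^{-1},\qquad\text{with } j\ge0\text{ if }vs_\alpha>v,\quad j\ge1\text{ if }vs_\alpha<v.\tag{3}$$

**Lemma 5.1.**

1. *We have $|P|\le\ell(\eta_P)$. Every $\eta$ in a standard parabolic subgroup $W_J\subset W$ equals $\eta_P$ for some $P$ with $|P|=\ell(\eta)$ and $\beta_i\in\Phi_J$ for all $i\in P$.*
2. *$R$ is an $H$-linear map from $M_+$ to the completion of $M_-$.*
3. *$R$ does not depend on the reduced word for $w_0$.*

*Proof.* (1) The element $\eta_Pw_0$ is obtained from $s_1\cdots s_N$ by deleting the letters indexed by $P$. So $N-\ell(\eta_P)\le N-|P|$. A reduced subword for $\eta w_0$ gives equality. For $W_J$, apply this to the induced order on $\Phi_J^+$, which comes from a reduced word for its longest element.

(2) Let $M_i$ be defined like $M_+$, using the positive system $s_1\cdots s_i\Phi^+$. Then $M_0=M_+$ and $M_N=M_-$. We show that $A=A_i$ is $H$-linear from $M_{i-1}$ to $M_i$. Put $\alpha=\beta_i$. The two positive systems differ only in $\pm\alpha$, and $s_\alpha$ permutes their common roots. Hence $A(aT_s)=A(a)T_s$ term by term, unless the wall between $a$ and $as$ is some $\alpha=k_0$.

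In that case let $a$ be the lower of the two alcoves. Then $aT_s=as$ in $M_{i-1}$, and in $M_i$
$$A(a)T_s=as+\xi a+\xi\sum_{k<k_0}r_{\alpha,k}as=A(as).$$
The identity for the upper alcove follows from the quadratic relation.

(3) Let $D$ be the difference of two such operators. By part (1), $D(z,g)=0$ when $z$ and $g$ have the same linear part. Suppose $D\ne0$, and choose $D(z,g)\neq0$ with $h(z)-h(g)$ minimal.

If $zs\prec z$, then $D(z)=D(zs)T_s$. Minimality gives $D(zs,g)=0$, so $D(zs,gs)=D(z,g)$. Minimality again gives $gs\prec g$.

Iterate along a minimal gallery from $z$ to $t^{-2\rho^\vee}z$. This moves $g$ to $t^{-2v\rho^\vee}g$, where $v$ is the linear part of $gz^{-1}$, and the two heights drop equally. Hence $v=1$, a contradiction. ∎

Call $c$ *$K$-maximal* if $cs\prec c$ for all $s\in K$. For $c=t^\kappa x^{-1}$ this means $x\in{}^KW$.

A *configuration* is a triple $(c,z,\delta)$ with $c$ $K$-maximal, $z\preceq c$, $\delta\in X$ and $R(z,\theta_{-\delta}(c))\ne0$. Its *score* is
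$$\deg R(z,\theta_{-\delta}(c))-\big(h(c)-h(z)\big).$$

**Lemma 5.2.** *$E_K(\gamma)$ is the largest score of a configuration with $\delta^\diamond\le\gamma$.*

*Proof.* Translating $c$ and $z$ together changes $\delta$ by an element of $(1-\sigma_0)X$. So we may assume $c=x^{-1}$. Then
$$\theta_{-\delta}(c)=t^{-\delta-x'^{-1}\sigma(0)}x'^{-1}.$$
By (F5), $z=t^{-\mathrm{wt}(x,y)-\omega}y^{-1}$ with $\omega\in Q^+$. Circuits correspond to the chains from $z$ to $\theta_{-\delta}(c)$ for which $\omega=0$ and every $j$ in (3) is minimal. Other choices of $\omega$ and $j$ increase $\delta$ and do not increase the score. ∎

## 6. Proof of Theorem 2

For $b\in B(G,\mu)$ put
$$\varepsilon(b)=2\dim X(\mu,b)_K-\langle2\rho,\mu-\nu_b\rangle+\operatorname{def}(b).$$
We must show $\varepsilon(b)=E_K(\mu^\diamond-\nu_b)$. By (1),
$$\varepsilon(b)=\max_{w\in\mathcal A}\big(\ell(w)+e(w,b)\big)+\operatorname{def}(b)-2\ell(w_K)-\langle2\rho,\mu\rangle.\tag{4}$$
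The first two propositions hold for every $\mu$.

**Proposition 6.1.** *If $b\le b'$ in $B(G,\mu)$, then $\varepsilon(b)\ge\varepsilon(b')$.*

*Proof.* Let $Y$ be the closure of a top-dimensional component of $Z\cap b'$. It is stable under $\sigma$-conjugation by the connected group $I$.

We first show that $Y$ meets $b$. Let $y\in b'$ be straight, and choose $g_0$ with $g_0^{-1}y\sigma(g_0)\in Y$. Consider the set of $p\in\overline{IyI}$ such that $g^{-1}p\sigma(g)\in Y$ for some $g\in\overline{Ig_0I}$. It is closed because $\overline{Ig_0I}/I$ is projective. It contains $IyI$ by (F4). So it equals $\overline{IyI}$, which meets $b$. Hence $Y$ meets $b$.

Fix a point of $Y\cap b$. If the generic class of $Y$ is not $b$, purity gives an irreducible divisor of $Y$ through this point with strictly smaller generic class. That class is still $\ge b$. Repeating this reaches generic class $b$ in at most $\operatorname{len}(b,b')$ steps. Thus
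$$\dim(Z\cap b)\ge\dim(Z\cap b')-\operatorname{len}(b,b').$$
By (F2) and (F4), this is the assertion. ∎

**Proposition 6.2.** *Let $b\in B(G,\mu)$. Let $J$ be the set of simple roots orthogonal to $\nu_b$, and $V_J$ the span of their coroots. There is a configuration of score $\ge\varepsilon(b)$ with $\mu^\diamond-\delta^\diamond\in\nu_b+V_J$. If $b$ is toral, there is one with $\mu^\diamond-\delta^\diamond=\nu_b$.*

*Proof.* Let $w$ attain the maximum in (4), and put $e=e(w,b)$.

**Step 1.** We find $\theta\in\widetilde W\sigma$, $\lambda\in X$ and $a,f\in\widetilde W$ such that:

* (i) $(a,f)$ and $(a,\theta(f))$ are ascending;
* (ii) $\deg[a,T_w,\theta(a)]_{o(\theta(f),0)}\ge e$;
* (iii) $\deg R(\theta(f),\theta_\lambda(f))\ge\operatorname{def}(b)$;
* (iv) $\lambda^\diamond\in\nu_b+V_J$, and $\lambda^\diamond=\nu_b$ if $b$ is toral.

If $b=b_\lambda$ with $\lambda$ dominant, take $\theta=\theta_\lambda$. Take $a$ from Lemma 4.1 for $o=-$, and $f=t^{k\rho^\vee}$ with $k\gg0$.

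In general, let $\theta=y\sigma$ with $y\in b$ straight, and write $\theta^n=t^{n\nu}$. By straightness, the gallery through $\mathfrak a,\theta\mathfrak a,\dots,\theta^n\mathfrak a=\mathfrak a+n\nu$ is minimal. So no hyperplane whose root vanishes on $\nu$ separates $\mathfrak a$ from $\theta\mathfrak a$. Also $\bar\theta\nu=\nu$. Hence $\theta$ preserves the orientation $o(1,\nu)=o(\theta(1),\nu)$.

Take $a$ from Lemma 4.1 for this orientation, and $f=t^{kn\nu}$ with $k\gg0$. Then (ii) holds.

Now replace $(\theta,a,f,\nu)$ by $(v\theta v^{-1},va,vf,v\nu)$, choosing $v\in W$ so that the vector from the barycentre of $a$ to that of $f$ is dominant. This preserves (ii) and makes $(a,f)$ ascending. Since $k$ is large, it also makes $\nu$ dominant, so $\nu=\nu_b$.

For $\alpha\in\Phi_J^+$ we have $k_\alpha(\theta(f))=k_\alpha(f)$. For the other positive roots, $k_\alpha(\theta(f))-k_\alpha(a)$ is large. This proves (i).

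As $\bar\theta$ fixes the dominant vector $\nu$, we have $\bar\theta=\eta\sigma_0$ with $\eta\in W_J$. By Lemma 5.1(1), some $u$ in the affine Weyl group of $\Phi_J$ has linear part $\eta^{-1}$ and satisfies $\deg R(\theta(f),u\theta(f))\ge\ell(\eta)$. Write $u\theta=\theta_\lambda$. Passing to $V/V_J$ gives (iv).

Multiplying a linear map by a reflection changes the dimension of its fixed space by at most 1. So $\ell(\eta)\ge\operatorname{def}(b)$ by (F2), which gives (iii).

**Step 2.** Put $f_1=\theta(f)$, $f_2=\theta_\lambda(f)$ and $v=\sigma(f^{-1}a)$. Then $f_1v=\theta(a)$ and $f_2v=\theta_\lambda(a)$.

By (ii), the coefficient of $T_v$ in $T_{f_1^{-1}a}T_w$ has some degree $e'\ge e$. Transposing gives $T_{a^{-1}f_1}T_v\ge\xi^{e'}T_w$.

Walk from $a$ along a reduced word for $w$, crossing a wall if that goes up and staying otherwise. The walk ends at some $z=aw'$ with $w'\le w$, and it stays $j=\ell(w)-h(z)+h(a)$ times. So $aT_w\ge\xi^jz$ in $M_+$. By (i), $aT_{a^{-1}f_1}=f_1$ in $M_+$. Therefore $f_1T_v\ge\xi^{e'+j}z$, and (2) gives $zT_{v^{-1}}\ge\xi^{e'+j}f_1$. Applying $R$,
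$$R(z)T_{v^{-1}}\ge\xi^{e'+j}R(f_1).$$

The pair $(\theta_\lambda(a),f_2)$ is ascending by (i), so $f_2T_v=\theta_\lambda(a)$ in $M_-$. By (2), the coefficient of $f_2$ on the left is therefore $R(z,\theta_\lambda(a))$. With (iii) we obtain
$$h(z)-h(a)+\deg R(z,\theta_\lambda(a))\ge\ell(w)+e+\operatorname{def}(b).\tag{5}$$

**Step 3.** Suppose $as\succ a$ for some $s\in K$. Put $g=\theta_\lambda(a)$ and $s'=\sigma(s)$, so that $gs'\succ g$. By $H$-linearity,
$$R(z,g)=\begin{cases}R(zs',gs')&\text{if }zs'\succ z,\\ R(zs',gs')+\xi R(z,gs')&\text{if }zs'\prec z.\end{cases}$$
So we can replace $a$ by $as$, and $z$ by $z$ or $zs'$, lowering the left side of (5) by at most 2.

After at most $\ell(w_K)$ such steps, $a$ is $K$-maximal. We still have $a^{-1}z\in\mathcal A=W_K\mathrm{Adm}(\mu)$. By (F5), $z\preceq t^\mu au\preceq t^\mu a$ for some $u\in W_K$. Hence $(t^\mu a,z,\sigma_0\mu-\lambda)$ is a configuration. By (4) and (5), its score is at least $\varepsilon(b)$. ∎

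**Proposition 6.3.** *Let $\mu$ be regular, and let $(c,z,\delta)$ be a configuration of score $n$. There is a toral $b'\in B(G,\mu)$ with $\nu_{b'}\ge\mu^\diamond-\delta^\diamond$ and $\varepsilon(b')\ge n$.*

*Proof.* Consider the configurations with the same $c$, score $\ge n$, and $\delta^\diamond$ at most the given one. We may assume that ours minimizes $h(c)-h(z)$ among them.

Then $\omega=0$ in (F5), since otherwise we could pass to $(c,t^\omega z,\delta-\omega)$. So shortest paths in the quantum Bruhat graph lift to descending chains of reflections from $c$ to $z$.

**Step 1: $k_\alpha(c)\le k_\alpha(z)$ for every simple root $\alpha$.** Suppose not. Let $r$ be the reflection in the nearest $\alpha$-hyperplane above $z$, and put $z'=rz$. Then $c$ is above this hyperplane, and $h(z')=h(z)+1$.

We claim $z'\preceq c$. For any reflection order there is a shortest path with increasing labels [BFP, Theorem 6.4]. Choose an order ending in $\alpha$. This gives a chain from $c$ to $z$ in which only the last step can have root $\alpha$. If it does, the element preceding $z$ is $\succeq z'$. If it does not, applying $r$ to the chain gives another descending chain, because $s_\alpha$ permutes $\Phi^+\setminus\{\alpha\}$. Then $z'\preceq rc\prec c$. This proves the claim.

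By Lemma 5.1(3), we may compute $R$ with $\beta_1=\alpha$. Then
$$A_1(z)=z+\xi\sum_{j\ge1}t^{-j\alpha^\vee}z',\qquad A_1(z')\ge z'+\xi z.$$
Consider a top-degree term of $R(z,\theta_{-\delta}(c))$. If it comes from the summand $z$, then $(c,z',\delta)$ has score at least $n+2$. If it comes from $\xi t^{-j\alpha^\vee}z'$, then $(c,z',\delta-j\alpha^\vee)$ has score at least $n$. Both contradict minimality.

**Step 2: moving the folds to a special vertex.** Define $p\in X$ by $\langle\alpha,p\rangle=k_\alpha(z)$ for all simple $\alpha$. Put $a=t^{-\mu}c$, and let $C$ be the dominant chamber. The alcove $z$ lies in $p+C$. By Step 1 and the regularity of $\mu$, the alcove $a$ lies in $p-C$.

Hence consecutive pairs in the sequence $a,\ t^pw_0,\ t^p,\ z$ are ascending. This gives a length-additive factorization
$$w:=a^{-1}z=w_1w_0w_2,\qquad w_1=a^{-1}t^pw_0,\quad w_2=t^{-p}z.$$
By (F5), $w\in\mathrm{Adm}(\mu)$. Also $\ell(w)=\langle2\rho,\mu\rangle-h(c)+h(z)$.

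Put $e=\deg R(z,\theta_{-\delta}(c))$. Since $R(z)=R(t^p)T_{w_2}$, there is $g$ with
$$\deg R(t^p,g)+\deg[g,T_{w_2},\theta_{-\delta}(c)]_-=e.$$
By (3) and Lemma 5.1(1), $g=t^{p-\omega}v$ with $\omega\in Q^+$, $v\in W$ and $\deg R(t^p,g)\le\ell(v)$.

In $M_-$, the span of $t^pW$ is the regular module of the finite Hecke algebra, via $t^pv\mapsto T_v$. The coefficient of $T_v$ in $T_{w_0}T_{w_0}$ equals that of $T_{w_0}$ in $T_{w_0}T_v$, which has degree $\ell(v)$. Therefore
$$aT_{w_1}T_{w_0}\ge (t^pw_0)T_{w_0}\ge\xi^{\ell(v)}\,t^\omega g.$$

Put $\lambda=\sigma_0\mu-\delta+\omega$, so that $t^\omega\theta_{-\delta}(c)=\theta_\lambda(a)$. Multiplying by $T_{w_2}$ gives $\deg[a,T_w,\theta_\lambda(a)]_-\ge e$. Thus
$$\ell(w)+\deg[a,T_w,\theta_\lambda(a)]_-\ge\langle2\rho,\mu\rangle+n.\tag{6}$$

**Step 3: the level.** For any $w,a,g$ and $s$ with $gs\prec g$, the longer element $w'$ of $\{w,ws\}$ satisfies
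$$\ell(w')+\deg[a,T_{w'},gs]_-\ge\ell(w)+\deg[a,T_w,g]_-+1.$$
This is clear if $ws>w$. If $ws<w$, then $[a,T_w,gs]_-\ge\xi[a,T_{ws},gs]_-=\xi[a,T_w,g]_-$. By the symmetry in (2), the analogous statement holds for lowering $a$.

Both $a$ and $\theta_\lambda(a)$ are $K$-maximal. Lower them in $2\ell(w_K)$ steps to $aw_K$ and $\theta_\lambda(aw_K)$. By (6) and the equality in Lemma 4.1, we obtain $w'\in\mathcal A$ with
$$\ell(w')+e(w',b_\lambda)\ge\langle2\rho,\mu\rangle+n+2\ell(w_K).$$
So $b'=b_\lambda$ lies in $B(G,\mu)$, and $\varepsilon(b')\ge n$ by (4). Finally, $\nu_{b'}\ge\lambda^\diamond\ge\mu^\diamond-\delta^\diamond$. ∎

*Proof of Theorem 2.* Put $\gamma=\mu^\diamond-\nu_b$. Given a configuration of score $n$ with $\delta^\diamond\le\gamma$, Proposition 6.3 gives $b'\ge b$ with $\varepsilon(b')\ge n$. By Proposition 6.1 and Lemma 5.2, $\varepsilon(b)\ge E_K(\gamma)$.

Conversely, apply Proposition 6.3 to the configuration that Proposition 6.2 gives for $b$. We get a toral $b'\in B(G,\mu)$ with $\varepsilon(b')\ge\varepsilon(b)$, whose Newton point dominates an element of $\nu_b+V_J$. By (F6), $b'\ge b$. The toral case of Proposition 6.2 now gives
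$$\varepsilon(b)\le\varepsilon(b')\le E_K(\mu^\diamond-\nu_{b'})\le E_K(\gamma).\qquad∎$$

For $b=b_{\max}$ this argument forces $b'=b_{\max}$. So for regular $\mu$ the class $b_{\max}$ is toral and has defect 0. This completes the proof of Theorem 1.

## 7. Proof of Theorem 3

Configurations do not involve $\mu$. Take one of maximal score, and apply Proposition 6.3 and then Proposition 6.2 with $\mu=\rho^\vee$. This gives a configuration of maximal score with $\delta^\diamond=\rho^\vee-\nu_{b'}\le\rho^\vee$. So for $\gamma\ge\rho^\vee$, the value $E_K(\gamma)$ is the largest score $E$ of any circuit. If $\mu$ is regular and $b$ is basic, then $\gamma=\mu^\diamond\ge\rho^\vee$.

By Lemma 5.1(1), $E$ is the maximum of $\ell(y^{-1}x')-d(x,y)$ over $x\in{}^KW$ and $y\in W$. Right multiplication by a simple reflection is always an edge, so
$$d(x,x'w_0)\le d(x,y)+N-\ell(y^{-1}x'),$$
with equality at $y=x'w_0$. Hence $E=N-\min_{x\in{}^KW}d(x,x'w_0)$.

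If $x^{-1}\alpha_s>0>y^{-1}\alpha_s$, then $d(x,y)=d(x,\bar sy)+1$ [LNSSS, Lemma 7.7]. Both $x$ and $x'$ lie in ${}^KW$. Iterating along a reduced word for $w_K$ therefore gives
$$d(x,x'w_0)=\ell(w_K)+d(x,\bar w_Kx'w_0).$$
Put $\varphi=w_K\sigma$. It remains to prove
$$\min_{x\in{}^KW}d\big(x,\ \bar\varphi x(w_0\sigma_0)^{-1}\big)=m(w_0\sigma_0)-m(\varphi).\tag{7}$$

If this distance is $d$ for some $x$, then $(x^{-1}\bar\varphi x)(w_0\sigma_0)^{-1}$ is a product of $d$ reflections. So $x^{-1}\bar\varphi x$ and $w_0\sigma_0$ agree on a subspace of codimension at most $d$. This proves "$\ge$" in (7). We prove "$\le$" in three steps.

**Step 1: reduction to $K=\emptyset$ and $m(\sigma)=0$.** Put $\iota=-w_0\sigma_0$, which permutes the simple roots, and $V'=\ker(1+\bar\varphi)$. Let $\Phi_K^+$ be the set of gradients of the positive affine roots of $W_K$.

The sum of the coroots of $\Phi_K^+$ lies in $V'$ and pairs positively with $\Phi_K^+$. Choose a generic $v\in V'$ with this positivity property, so that any root vanishing on $v$ vanishes on $V'$. Let $u\in W$ be minimal with $u^{-1}v$ dominant, and let $J$ be the set of simple roots orthogonal to $u^{-1}v$. Then $u\Phi_J^+\subset\Phi^+$ and $uW_J\subset{}^KW$.

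The map $-u^{-1}\bar\varphi u\in W\iota$ fixes the dominant vector $u^{-1}v$. So it lies in $W_J\iota$, and $\iota J=J$. Its fixed space $u^{-1}V'$ lies in $V_J^\perp$, where the map agrees with $\iota$. The right side of (7) is therefore
$$\dim V^\iota-\dim(V_J^\perp)^\iota=\dim V_J^\iota .$$

The hyperplanes separating $\mathfrak a$ from $\varphi\mathfrak a=w_K\mathfrak a$ have gradients in $\pm\Phi_K^+$, hence not in $u\Phi_J$. So $u^{-1}\varphi u$ induces an automorphism $\sigma_J$ of the affine root system of $\Phi_J$ that preserves its base alcove. It satisfies $m(\sigma_J)=0$ and $-\bar\sigma_J\in W_J\iota$. Thus the right side of (7) for $(\Phi_J,\sigma_J,\emptyset)$ is also $\dim V_J^\iota$.

The map $y\mapsto uy$ embeds the quantum Bruhat graph of $W_J$ in that of $W$. It carries the pairs in (7) for $(\Phi_J,\sigma_J,\emptyset)$ to pairs in (7) for $(\Phi,\sigma,K)$. So we may assume $K=\emptyset$ and $m(\sigma)=0$. We must find $x$ with $d(x,x'w_0)\le m(w_0\sigma_0)$.

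**Step 2: irreducible components.** We may conjugate $\sigma$ by a length-zero element $\tau$. Indeed, right multiplication by $\tau^{-1}$ preserves $\preceq$ and $h$, so $d(\bar\tau x,\bar\tau y)=d(x,y)$ by (F5). Treating each orbit of components separately, we may thus assume
$$\Phi=\Phi_1^{\,l},\qquad\sigma(v_1,\dots,v_l)=(\sigma_1v_l,v_1,\dots,v_{l-1}).$$
Take $x=(x_1,\dots,x_l)$ with $x_{i+1}=x_iw_0$. Then $d(x,x'w_0)=d(x_1,x_1'w_0^{\,l})$, where $x_1'$ is formed using $\sigma_1$.

Suppose $l$ is even. Then $m(\sigma)=0$ says that $\bar\sigma_1$ fixes no nonzero vector, so $\sigma_1$ is transitive on the affine Dynkin diagram. Hence $\Phi_1=A_{n-1}$, the map $\bar\sigma_1$ is an $n$-cycle, and $m(w_0\sigma_0)=n-1$. Choose $x_1$ so that $x_1^{-1}x_1'=x_1^{-1}\bar\sigma_1x_1$ is a Coxeter element of length $n-1$. Then $d(x_1,x_1')\le n-1$, as required.

If $l$ is odd, we are reduced to the same problem for $(\Phi_1,\sigma_1)$.

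**Step 3: $\Phi$ irreducible.** For a set $J$ of simple roots, with longest element $w_J$, we have
$$d(w_J,1)\le m(w_J)\quad\text{in the graph of }W_J.\tag{8}$$
To see this, let $\vartheta$ be the highest root of a component of $J$, and let $J'\subset J$ consist of the roots orthogonal to $\vartheta$. Then $w_J=w_{J'}s_\vartheta$ and $\ell(w_J)-\ell(w_{J'})=\langle2\rho,\vartheta^\vee\rangle-1$. So $w_J\to w_{J'}$ is an edge, and $m(w_J)=m(w_{J'})+1$. Induction gives (8).

Since $m(\sigma)=0$, all orbits of $\sigma$ on the affine diagram have odd size. So $\sigma$ has odd order. If $\sigma=1$, take $x=w_0$ and use (8).

Otherwise, after conjugating we may assume that $\sigma(0)=\varpi_k^\vee$ is a minuscule fundamental coweight. Then $\bar\sigma=w_Jw_0\sigma_0$, where $J$ omits only $\alpha_k$. For $x=w_0$ we have $x'w_0=w_Jw_0$, the minimal element of the coset $w_0W_{-w_0J}$. So $d(x,x'w_0)\le m(w_J)$ by (8). The nontrivial automorphisms of odd order are the following.

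| $\Phi$ | $\sigma$ | $J$ | $m(w_J)$ | $m(w_0\sigma_0)$ |
|---|---|---|---|---|
| $A_{n-1}$ | rotation by $k$ | $A_{k-1}\times A_{n-k-1}$ | $\lfloor k/2\rfloor+\lfloor (n-k)/2\rfloor$ | $\lfloor n/2\rfloor$ |
| $D_4$ | order 3 | $A_3$ | 2 | 2 |
| $E_6$ | order 3 | $D_5$ | 4 | 4 |

In type $A$, odd order implies that $k$ and $n-k$ are not both odd. So the last two columns agree in every row. This proves (7) and Theorem 3. ∎
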